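\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bff}{\mathbf f}
\newcommand{\bM}{\mathbf M}
\newcommand{\bJ}{\mathbf J^2}
\newcommand{\bG}{\mathbf G}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\bo}{\partial\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\USC}{\operatorname{USC}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[The inhomogeneous Dirichlet problem beyond tameness]{The inhomogeneous Dirichlet problem\\ on manifolds beyond tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harvey and Lawson solved the Dirichlet problem for
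$$f(x,u,Du,D^2u)=\psi(x)$$
on a manifold when $f$ is locally jet-equivalent to a tame constant coefficient operator. We replace tameness by a weaker condition, in which the growth of $f$ is measured against the angle through which the graph of the Hessian turns. Under this condition the Perron function is a continuous solution for every admissible continuous $\psi$. Comparison holds under an Osgood condition. That condition is met by all Lipschitz $\psi$, and by all continuous $\psi$ when $f$ is tame.

The theorem applies to the special Lagrangian potential equation $\tr\arctan(\Hess u)=\psi$ on a riemannian manifold, with $\psi$ free to cross every special phase value. For this equation the result is sharp. In dimension $n\ge2$, uniqueness holds for all phases with a given concave modulus of continuity $\omega$ if and only if $\int_0 dt/\omega(t)=\infty$.
\end{abstract}

\maketitle

\centerline{\bf Table of Contents}
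\medskip
\begin{quote}
1. Preliminary Discussion\\
2. Statement of the Main Result\\
3. Boundary Convexity\\
4. A Two-Point Estimate and Comparison\\
5. Proof of the Main Theorem\\
6. Applications and Historical Remarks\\
7. Two Questions\\
Appendix A. The Osgood Condition is Necessary
\end{quote}

\section{Preliminary Discussion}

The purpose of this paper is to extend the main theorem of Harvey and Lawson \cite[Thms.\ 2.11 and 2.11$'$]{HL19} to operators whose ellipticity dies out at infinity. Their theorem concerns the problem
\[
f(J^2u)=\psi,\quad J^2u\in F\ \text{ on }\Omega,\qquad u=\varphi\ \text{ on }\bo, \tag{1.1}
\]
where $\Omega$ is a relatively compact domain in a manifold $X$, and $f$ is an operator defined on a subset $F$ of the 2-jet bundle. Their key hypothesis is \emph{tameness}. It says that raising the Hessian by $\delta I$ and lowering the value by $\delta$ increases $f$ by a definite amount, the same for all jets.

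The basic operator which is not tame, and cannot be made so by reparametrization when $n\ge2$, is the Lagrangian angle
\[
\Theta(A)=\tr\arctan A=\sum_{i=1}^n\arctan\lambda_i(A),\qquad A\in\Sym(\R^n).
\]
The trouble occurs at the \emph{special values}
\[
\theta_k=(n-2k)\frac\pi2,\qquad k=1,\dots,n-1,
\]
which are approached as all the eigenvalues go to $\pm\infty$. Question A of \cite{HL19} asks, in particular, whether comparison holds for $\Theta(D^2u)=\psi$. Cirant and Payne \cite{CP21} proved that it does if $\psi$ avoids the special values. Brustad \cite{B1} showed that it can fail for H\"older continuous phases which cross one. Bhattacharya and Ogden \cite{BO} recently showed that uniqueness of continuous solutions can fail too.

Two problems remain for phases which cross a special value. Does a continuous solution always exist? Is it unique when $\psi$ is more regular, say smooth? We answer both, as a case of a general theorem.

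\head{Example 1.1. (The Special Lagrangian Potential Equation).}
Let $\Omega$ be a relatively compact domain with smooth strictly convex boundary in a riemannian manifold. Assume that there is a strictly convex function near $\Ob$. Then
\[
\Theta(\Hess u)=\psi\ \text{ on }\Omega,\qquad u=\varphi\ \text{ on }\bo
\]
has a continuous solution for every continuous $\psi:\Ob\to(-\frac{n\pi}2,\frac{n\pi}2)$ and every $\varphi\in C(\bo)$. The solution is unique if $\psi$ is Lipschitz. More generally, it is unique if $\psi$ has a modulus of continuity $\omega$ with $\int_0dt/\omega(t)=\infty$ (Theorem 6.1). For every other concave modulus uniqueness fails, on a euclidean ball with quadratic boundary data (Theorem A.1).

\head{Example 1.2. (An Operator which is Not Tame at Any Level).}
On the same domains the equation $\sum_i\operatorname{arcsinh}\lambda_i(\Hess u)=\psi$ is solvable for every continuous $\psi$. The solution is unique when $\psi$ is H\"older continuous of exponent $\frac12$ (Example 6.2).

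\medskip
Here is an outline of the method. Doubling the variables produces two matrices $A\le B$, one for the subsolution and one for the supersolution. Tameness uses only a gap $B-A\ge\delta I$. More information is available. If the penalty function has second derivative at most $K$ in \emph{one} direction, then $\Theta(B)-\Theta(A)$ is at least of order $1/K$ (Lemma 4.1). This is a fact about matrices, so it can be used for any operator. We take the direction to be radial. A penalty whose radial second derivative is of size $1/\omega$ forces the two points together exactly when $\int_0dt/\omega=\infty$. On a manifold the connection contributes an error which is quadratic in the gradient, and we absorb it by taking a logarithm of the penalty. The same estimate, with a conical penalty, gives the compactness needed for existence.

We use the language of \cite{HL11}. A \emph{subequation} is a closed set $G\subset J^2(X)$ with the following properties, written in local jet coordinates $(r,p,A)$.
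\begin{itemize}
\item[(P)] $G_x+(0,0,P)\subset G_x$ for all $P\ge0$.
\item[(N)] $G_x+(-s,0,0)\subset G_x$ for all $s\ge0$.
\item[(T)] The fibre $(\Int G)_x$ is the interior of $G_x$, and its closure is $G_x$.
\end{itemize}
Its \emph{dual} is $\wt G=\{J:-J\notin\Int G\}$. An upper semicontinuous function $u$ with values in $[-\infty,\infty)$ is \emph{$G$-subharmonic} if every $C^2$ function touching it from above at a point $x$ has its 2-jet in $G_x$. It is \emph{$G$-harmonic} if, in addition, $-u$ is $\wt G$-subharmonic. We write $G(\Ob)$ for the set of $u\in\USC(\Ob)$ which are $G$-subharmonic on $\Omega$.

A \emph{monotonicity cone} for $G$ is a subequation $M$, whose fibres are convex cones with vertex $0$, such that $G+M\subset G$. A $C^2$ function $\rho$ is \emph{strictly $M$-subharmonic} if $J^2_x\rho\in\Int M$ for all $x$.

\head{Definition 1.3.} \emph{Comparison} holds for $G$ on $\Omega$ if, whenever $u\in G(\Ob)$ and $v\in\wt G(\Ob)$ satisfy $u+v\le0$ on $\bo$, one has $u+v\le0$ on $\Ob$.

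\section{Statement of the Main Result}

We start with constant coefficients. Let $\bJ=\R\oplus\R^n\oplus\Sym(\R^n)$, with the norm $|(r,p,A)|=\max\{|r|,|p|,\|A\|\}$, where $\|A\|$ is the operator norm. We abbreviate $\langle A\xi,\xi\rangle$ to $A[\xi]$. The first definition is from \cite{HL19}.

\head{Definition 2.1.} An \emph{operator pair} $(\bF,\bff)$ consists of a constant coefficient subequation $\bF\subset\bJ$ and a function $\bff\in C(\bF)$. It is \emph{compatible} if either $\bF=\bJ$, or $\partial\bF=\{\bff=c_0\}$ for some constant $c_0$. A \emph{monotonicity cone} for the pair is a convex cone subequation $\bM\subset\bJ$ such that $J+J'\in\bF$ and $\bff(J+J')\ge\bff(J)$ for all $J\in\bF$ and $J'\in\bM$.

\medskip
All our pairs will have a monotonicity cone. By (P) and (N) for $\bM$, adding $(-s,0,P)$ with $s\ge0$ and $P\ge0$ then never decreases $\bff$.

\head{Definition 2.2.} A \emph{modulus} is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \emph{Osgood} if $\int_0^a dt/\omega(t)=\infty$ for every $a>0$. Here $1/0=\infty$, so a modulus which vanishes near $0$ is Osgood.

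\medskip
If $\omega(t)$ is Osgood, then so is $\omega(Lt)$ for every $L>0$. The next definition replaces tameness.

\head{Definition 2.3. (Angular Tameness).} The operator $\bff$ is \emph{angularly tame} on $\bF$ if for each $\delta\in(0,1]$ there is an Osgood modulus $\sigma_\delta$ such that
\[
\Theta(A+P)-\Theta(A)\ \le\ \sigma_\delta\Big(\bff\big(J+(-\delta,0,P)\big)-\bff(J)\Big) \tag{2.1}
\]
for all $J=(r,p,A)\in\bF$ and all $P\ge\delta I$.

\medskip
No invariance or convexity of $\bff$ is assumed.

\head{Example 2.4.} (a) Suppose $\bff$ is tame in the sense of \cite[Def.\ 2.3]{HL19}. Then the argument of $\sigma_\delta$ in (2.1) is at least some constant $c_\delta>0$, while the left side is less than $n\pi$. So $\bff$ is angularly tame, and we can take $\sigma_\delta$ to vanish on $[0,c_\delta/2]$.

(b) The operator $\Theta$ is angularly tame on $\bJ$, with $\sigma_\delta(s)=s$.

\bigskip
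\centerline{\bf Equations on a manifold.}
\medskip

Over a coordinate chart $U$ we have $J^2(U)=U\times\bJ$. An \emph{affine jet-equivalence} over $U$ is a family of maps $\Psi_x=\Phi_x+S_x$ of $\bJ$, where $S:U\to\bJ$ is continuous and
\[
\Phi_x(r,p,A)=\big(r,\ g(x)p,\ h(x)Ah(x)^t+L_x(p)\big). \tag{2.2}
\]
Here $g,h:U\to\mathrm{GL}_n(\R)$ and $L:U\to\operatorname{Hom}(\R^n,\Sym(\R^n))$ are locally Lipschitz.

\head{Definition 2.5.} Let $F,M\subset J^2(X)$ and $f\in C(F)$. We say that $(F,f),M$ is \emph{locally affinely jet-equivalent} to $(\bF,\bff),\bM$ if each point of $X$ has a chart with an affine jet-equivalence such that
\[
\Psi_x(F_x)=\bF,\qquad f|_{F_x}=\bff\circ\Psi_x,\qquad \Phi_x(M_x)=\bM .
\]

A function $\psi\in C(\Ob)$ is \emph{admissible} if its values lie in $\bff(\bF)$. For such $\psi$ we define, over $\Ob$,
\[
\begin{aligned}
G(\psi)&=\{J\in F: f(J)\ge\psi\},\\
\wt G(\psi)&=\{J:-J\notin F\ \text{ or }\ f(-J)\le\psi\}.
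\end{aligned} \tag{2.3}
\]
Lemma 2.8 below shows that these are dual subequations on $\Omega$. As in \cite{HL19}, a (viscosity) \emph{solution} of (1.1) is a function $u\in C(\Ob)$ which is $G(\psi)$-harmonic on $\Omega$ and equals $\varphi$ on $\bo$.

\head{THEOREM 2.6. (The Main Result).}
{\itshape Let $(F,f),M$ be locally affinely jet-equivalent to a compatible operator pair $(\bF,\bff)$ with monotonicity cone $\bM$. Assume that $\bff$ is angularly tame, with moduli $\sigma_\delta$. Let $\Omega\subset\subset X$ be a domain, and assume that there is a strictly $M$-subharmonic function on a neighborhood of $\Ob$. Let $\psi\in C(\Ob)$ be admissible.

\smallskip
{\upshape\bfseries (I) Comparison.} Suppose that each point of $\Omega$ has a coordinate neighborhood on which $|\psi(x)-\psi(y)|\le\omega(|x-y|)$, for a modulus $\omega$ such that
\[
\sigma_\delta\circ\omega\ \text{ is Osgood for every }\delta\in(0,1]. \tag{2.4}
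\]
Then comparison holds for $G(\psi)$ on $\Omega$, and so {\upshape(1.1)} has at most one solution. This applies to every locally Lipschitz $\psi$.

\smallskip
{\upshape\bfseries (II) Existence.} Suppose that $\bo$ is smooth and satisfies the strict boundary convexity condition (Definition 3.1). No condition is placed on the modulus of $\psi$. Then for each $\varphi\in C(\bo)$ both Perron functions
\[
\begin{aligned}
u^+&=\sup\{u: u\in G(\psi)(\Ob),\ u\le\varphi\text{ on }\bo\},\\
u^-&=\inf\{-v: v\in\wt G(\psi)(\Ob),\ -v\ge\varphi\text{ on }\bo\}
\end{aligned}
\]
are continuous on $\Ob$ and solve {\upshape(1.1)}. Every solution lies between $u^-$ and $u^+$.}

\head{Note 2.7.} If $\bff$ is tame, then by Example 2.4(a) the modulus $\sigma_\delta\circ\omega$ vanishes near $0$, whatever $\omega$ is. So (2.4) holds for every continuous $\psi$, and Theorem 2.6 contains Theorems 2.11 and 2.11$'$ of \cite{HL19}. Operators which become tame after a continuous strictly increasing reparametrization $\chi$ are covered as well, because $(\chi\circ f,\chi\circ\psi)$ defines the same sets (2.3).

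\medskip
We record one elementary fact.

\head{Lemma 2.8.} {\itshape In the setting of Theorem 2.6, $G(\psi)$ is a subequation on $\Omega$ with monotonicity cone $M$. Its interior is $\{J\in F:f(J)>\psi\}$, and its dual is $\wt G(\psi)$.}

\begin{proof}
Properties (P), (N), closedness and $M$-monotonicity are immediate. We claim that
\[
\{\bff>c\}\subset\Int\bF\qquad\text{for all }c\in\bff(\bF). \tag{2.5}
\]
We may assume $\bF\ne\bJ$. Take $J\in\bF$ and $J_0\in\Int\bM$. Every jet lies in $J-tJ_0+\bM$ for large $t$, so the ray $\{J-tJ_0: t\ge0\}$ cannot stay in $\bF$. It therefore meets $\partial\bF$, which gives $\bff(J)\ge c_0$. Thus $c\ge c_0$, and (2.5) follows.

By (2.5) the set $O=\{J\in F:f(J)>\psi\}$ is open. Put $E=(-1,0,I)$. By (2.1), $\bff(J+tE)>\bff(J)$ for all $J\in\bF$ and $0<t\le1$. Hence each point of $G(\psi)_x$ is a limit of points of $O_x$. Applying the same inequality at $J-tE$ shows that each interior point of $G(\psi)_x$ lies in $O_x$. This proves (T) and the formulas for the interior and the dual.
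\end{proof}

\section{Boundary Convexity}

Our boundary hypothesis is the one in \cite[Def.\ 3.1]{HL19}, which comes from \cite[\S11]{HL11}. We write it out, since we need barriers which work for many inhomogeneous terms at once. Defining functions are taken to be negative in $\Omega$.

\head{Definition 3.1.} Let $H$ be a set of 2-jets over $\Ob$. The boundary is \emph{strictly $H$-convex} at $x_0\in\bo$ if for each $\lambda\in\R$ there are a smooth local defining function $\beta$ and a number $t_0>0$ such that
\[
(\lambda,tp,tA)\in H_x
\]
for all $t\ge t_0$ and all $(x,p,A)$, with $x\in\Ob$, in a fixed neighborhood of $(x_0,D\beta(x_0),D^2\beta(x_0))$. The \emph{strict boundary convexity condition} says that $\bo$ is strictly $G(\psi)$-convex and strictly $\wt G(\psi)$-convex at every point.

\medskip
Fix a riemannian distance on $X$. We call a sequence $\psi_j\in C(\Ob)$ a \emph{local approximation} of $\psi$ if each value $\psi_j(x)$ lies between two values taken by $\psi$ within distance $1/j$ of $x$. Then $\psi_j\to\psi$ uniformly. Each $\psi_j$ is admissible, because $\Ob$ is connected.

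\head{Lemma 3.2. (Uniform Barriers).} {\itshape Assume the hypotheses of Theorem 2.6(II). Let $\varphi\in C(\bo)$, and let $\psi_j$ be a local approximation of $\psi$. Then there is $j_0$ with the following property. For each $z\in\bo$ and $\e>0$ there are $w,\wt w\in C(\Ob)$ such that
\begin{itemize}
\item[(a)] $w\in G(\psi_j)(\Ob)$ and $\wt w\in\wt G(\psi_j)(\Ob)$ for all $j\ge j_0$;
\item[(b)] $w\le\varphi\le-\wt w$ on $\bo$;
\item[(c)] $w(z)\ge\varphi(z)-\e$ and $-\wt w(z)\le\varphi(z)+\e$.
\end{itemize}}

\begin{proof}
Let $H$ stand for either $G$ or $\wt G$. In the second case replace $\varphi$ by $-\varphi$. For a constant $c$, the fibre $H(c)_x$ is monotone in $c$. So a jet which belongs to it for two values of $c$ belongs to it for all values in between.

\emph{Step 1 (A global subharmonic).} Let $\rho_0$ be strictly $M$-subharmonic near $\Ob$. Given $c\in\bff(\bF)$, choose $J_c\in\bF$ with $\bff(J_c)=c$. On a compact subset of a chart, and for large $t$, both
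\[
\Psi_x(tJ^2_x\rho_0)-J_c\qquad\text{and}\qquad J_c-\Psi_x(-tJ^2_x\rho_0)
\]
lie in $\bM$. Hence $tJ_x^2\rho_0\in G(c)_x\cap\wt G(c)_x$. Apply this with $c=\min\psi$ and $c=\max\psi$. For $t$ large, $w_0=t\rho_0$ is then $H(\psi_j)$-subharmonic for all $j$. So is $w_0-N$ for every constant $N\ge0$.

\emph{Step 2 (Changing the base point).} Put $\lambda=1+\max|\varphi|$. Fix $x_0\in\bo$, and take $\beta$ and $t_0$ from Definition 3.1 for $H(\psi)$. For $x,y$ near $x_0$ define
\[
T_{xy}(J)=\Phi_y^{-1}\big(\Phi_x(J)\pm(S_x-S_y)\big),
\]
with the plus sign for $G$ and the minus sign for $\wt G$. This map takes $H(c)_x$ onto $H(c)_y$ for every $c$. Write $T_{xy}(\lambda-1,tp,tA)=(\lambda',tp',tA')$. As $x,y\to x_0$,
\[
(\lambda',p',A')-(\lambda-1,p,A)\to0,
\]
uniformly for $t\ge t_0$ and bounded $(p,A)$. By Definition 3.1 and (N), there are therefore a coordinate ball $U$ about $x_0$ and $\eta>0$ such that
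\[
(s,tp,tA)\in H(\psi(y))_x \tag{3.1}
\]
whenever $x,y\in U\cap\Ob$, $s\le\lambda-1$, $t\ge t_0$, $|p-D\beta(x)|\le\eta$ and $\|A-D^2\beta(x)\|\le\eta$.

Let $U'$ be the concentric ball of half the radius. Cover $\bo$ by finitely many such $U'$. Choose $j_0$ so that the closed $1/j_0$-neighborhood of each $U'$ lies in the corresponding $U$. For $x\in U'\cap\Ob$ and $j\ge j_0$, the jets in (3.1) then lie in $H(\psi_j)_x$.

\emph{Step 3 (The barrier).} Given $z\in\bo\cap U'$ and $\e>0$, choose a ball $V\subset\subset U'$ about $z$, of radius at most $1$, with $\varphi\ge\varphi(z)-\e$ on $V\cap\bo$. By Step 2, for $t\ge t_0$ and $j\ge j_0$ the function
\[
w_1=\varphi(z)-\e+t\Big(\beta-\frac\eta2|x-z|^2\Big)
\]
is $H(\psi_j)$-subharmonic on $V\cap\Omega$. Choose $N\ge0$ with $w_0-N\le\varphi$ on $\bo$. Then choose $t$ so large that $w_1<w_0-N$ on $\partial V\cap\Ob$. The barrier is the function equal to $\max\{w_1,w_0-N\}$ on $V\cap\Ob$, and to $w_0-N$ elsewhere.
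\end{proof}

\section{A Two-Point Estimate and Comparison}

No operator appears in this section. We begin with the inequality which explains the presence of $\Theta$ in Definition 2.3. Recall that $\Theta$ is smooth and increasing, with differential $A'\mapsto\tr\big((I+A^2)^{-1}A'\big)$ at $A$.

\head{Lemma 4.1. (The Angle Inequality).} {\itshape Let $A,B\in\Sym(\R^n)$, let $e$ be a unit vector, and let $K\ge1$. Suppose that
\[
A[\xi]+\frac1K|\xi|^2\ \le\ B[\xi+te]+Kt^2\qquad\text{for all }\xi\in\R^n,\ t\in\R. \tag{4.1}
\]
Then $\Theta(B)-\Theta(A)\ge\dfrac1{4K}$.}

\begin{proof}
Taking $\xi=0$ gives $B[e]\ge-K$. So $1+sB[e]\ge\frac12$ for $0\le s\le s_0=\frac1{2K}$. For these $s$ put
\[
B_s=B-\frac{s}{1+sB[e]}\,Be\otimes Be,\qquad Y_s=B_s-2sI .
\]
For $s>0$ one has $B_s[\xi]=\min_t\{B[\xi+te]+t^2/s\}$. Since $1/s_0\ge K$, (4.1) gives $A\le Y_{s_0}$. Also $Y_0=B$.

Now $B_se=Be/(1+sB[e])$, and therefore
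\[
\frac{d}{ds}Y_s=-B_se\otimes B_se-2I.
\]
The matrix $R_s=(I+Y_s^2)^{-1}$ is positive and commutes with $B_s$. Thus
\[
-\frac d{ds}\Theta(Y_s)=R_s[B_se]+2\tr R_s\ \ge\ \big(R_s(B_s^2+2I)\big)[e].
\]
The eigenvalues of $R_s(B_s^2+2I)$ are given in terms of the eigenvalues $\mu$ of $B_s$. As $2s\le1$, they satisfy
\[
\frac{\mu^2+2}{1+(\mu-2s)^2}\ \ge\ \frac{\mu^2+2}{2\mu^2+3}\ \ge\ \frac12 .
\]
Hence $\Theta(B)-\Theta(A)\ge\Theta(Y_0)-\Theta(Y_{s_0})\ge s_0/2$.
\end{proof}

We use the Theorem on Sums \cite[Thm.\ 3.2]{CIL} in the following form. Let $u_1,u_2$ be upper semicontinuous. Suppose that $u_1(x)+u_2(y)-Q(x-y)$ has a finite local maximum at $(x,y)$, and that $Q$ is $C^2$ near $x-y$. Put $p=DQ(x-y)$ and $Z=D^2Q(x-y)$. Then there are jets $(u_1(x),p,A_1)$ at $x$ and $(u_2(y),-p,A_2)$ at $y$, which are limits of jets of upper test functions for $u_1$ and $u_2$ respectively, such that
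\[
A_1[\xi_1]+A_2[\xi_2]\le(Z+I)[\xi_1-\xi_2]\qquad\text{for all }\xi_1,\xi_2\in\R^n. \tag{4.2}
\]
The cited theorem gives $Z+2\eta Z^2$ on the right, for any $\eta>0$. We have chosen $\eta$ with $2\eta Z^2\le I$.

By a \emph{profile} we mean a function $q\in C^2([0,\infty))$ such that $q(0)=0$, $q'\ge0$, and $q''$ is nonnegative and nonincreasing. Since $q'$ is concave, a profile satisfies
\[
t\,q''(t)\le q'(t)\qquad\text{and}\qquad t\,q'(t)\le2q(t). \tag{4.3}
\]
When an affine jet-equivalence $\Psi$ has been fixed, we write $\bG_x=\Psi_x(G_x)$ for any subequation $G$.

\head{Proposition 4.2. (The Two-Point Estimate).} {\itshape Let $U\subset\R^n$ be an open ball. On a neighborhood of $\overline U$ fix an affine jet-equivalence $\Psi$, a convex cone subequation $M$, and a strictly $M$-subharmonic function $\rho$. There are constants $\delta\in(0,1]$ and $C,c>0$, depending only on these data, with the following property.

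Let $G$ be a subequation on $U$ with monotonicity cone $M$. Let $u$ be $G$-subharmonic, let $v$ be $\wt G$-subharmonic, and let $q$ be a profile. Put
\[
Q(z)=\frac1C\log\big(1+Cq(|z|)\big). \tag{4.4}
\]
Suppose that
\[
(u+\rho)(x)+(v+\rho)(y)-Q(x-y)
\]
has a nonnegative local maximum at $(x,y)\in U\times U$. Put $d=|x-y|$. Assume that $d+q(d)\le c$, and that either $d>0$ or $q'(0)=0$. Then there are $J=(r,p',A)\in\bG_x$ and $P\ge\delta I$ such that
\[
\Theta(A+P)-\Theta(A)\ge\frac{c}{1+q''(d)}
\quad\text{and}\quad
\dist\big(J+(0,0,P),\bG_y\big)>\delta. \tag{4.5}
\]}

\begin{proof}
\emph{Step 1 (The constants).} Choose $\delta\in(0,1]$ so that
\[
J^2_z\rho+\Phi_z^{-1}(\eta)\in\Int M\qquad\text{for all }z\in\overline U,\ \eta\in\bJ,\ |\eta|\le4\delta. \tag{4.6}
\]
Let $\Lambda\ge1$ bound the norms of $h$, $h^{-1}$, $L$ and $S$ on $\overline U$, and also the Lipschitz constants of $g$, $h$ and $L$ there. Put $C=8\Lambda^4/\delta$. Choose $0<c\le\delta/(24\Lambda^2)$ so small that $d+q(d)\le c$ implies
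\[
\begin{aligned}
2\Lambda^2\big(2q(d)+d^2\big)+4C\Lambda^2q(d)^2&\le\delta,\\
|S_x-S_y|+2\Lambda q(d)&\le\delta .
\end{aligned} \tag{4.7}
\]

\emph{Step 2 (The derivatives of $Q$).} If $d>0$, put $e_0=(x-y)/d$ and $\tau=q'(d)/d$. If $d=0$, let $e_0$ be any unit vector and put $\tau=q''(0)$. In both cases $Q$ is $C^2$ near $x-y$. Its gradient and Hessian at that point are
\[
p=\frac{q'(d)}{1+Cq(d)}\,e_0,\qquad Z=\frac{Z_0}{1+Cq(d)}-C\,p\otimes p,
\]
where $Z_0=q''(d)\,e_0\otimes e_0+\tau(I-e_0\otimes e_0)$. By (4.3),
\[
0\le Z_0\le\tau I,\qquad \tau d^2\le2q(d),\qquad d|p|\le2q(d). \tag{4.8}
\]
The Theorem on Sums gives jets
\[
\alpha_1=\big((u+\rho)(x),p,A_1\big),\qquad\alpha_2=\big((v+\rho)(y),-p,A_2\big).
\]
Since $G$ and $\wt G$ are closed,
\[
\alpha_1-J^2_x\rho\in G_x,\qquad\alpha_2-J^2_y\rho\in\wt G_y. \tag{4.9}
\]
By (4.2),
\[
A_1[\xi_1]+A_2[\xi_2]\le(Z_0+I)[\xi_1-\xi_2]-C\langle p,\xi_1-\xi_2\rangle^2. \tag{4.10}
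\]

\emph{Step 3 (The second order part of $\Psi$).} Define a unit vector $e$ and a number $\mu>0$ by $h(y)^te=\mu e_0$. Then $\Lambda^{-1}\le\mu\le\Lambda$. In (4.10) take
\[
\xi_1=h(x)^t\xi,\qquad \xi_2=h(y)^t(\xi+te).
\]
Then $\xi_1-\xi_2=\zeta-t\mu e_0$, where $\zeta=(h(x)-h(y))^t\xi$ satisfies $|\zeta|\le\Lambda d|\xi|$. By (4.8),
\[
\begin{aligned}
(Z_0+I)[\zeta-t\mu e_0]&\le2\Lambda^2\big(2q(d)+d^2\big)|\xi|^2+2\Lambda^2\big(1+q''(d)\big)t^2,\\
\langle p,\zeta-t\mu e_0\rangle^2&\ge\tfrac12t^2\mu^2|p|^2-\langle p,\zeta\rangle^2
\ \ge\ \frac{|p|^2}{2\Lambda^2}\,t^2-4\Lambda^2q(d)^2|\xi|^2 .
\end{aligned}
\]
Put $A'=h(x)A_1h(x)^t$ and $B'=-h(y)A_2h(y)^t$. Using (4.7) and the value of $C$, we obtain
\[
A'[\xi]\le B'[\xi+te]+\delta|\xi|^2+\Big(2\Lambda^2\big(1+q''(d)\big)-\frac{4\Lambda^2}\delta|p|^2\Big)t^2. \tag{4.11}
\]

\emph{Step 4 (The lower order part of $\Psi$).} Let $N$ be the sum of $L_y(p)$ and the matrix component of $S_y$. Then $\|N\|\le\Lambda(1+|p|)$. We have no bound on $|p|$, and this is why the logarithm in (4.4) is needed. Expanding $N[\xi+te]$ gives
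\[
\begin{aligned}
N[\xi]&\le N[\xi+te]+\delta|\xi|^2+\Big(\frac{\|N\|^2}\delta+\|N\|\Big)t^2\\
&\le N[\xi+te]+\delta|\xi|^2+\frac{4\Lambda^2}\delta\big(1+|p|^2\big)t^2 .
\end{aligned}
\]
Add this to (4.11). The terms in $|p|^2$ cancel. With
\[
A=A'+N-3\delta I,\qquad B=B'+N,\qquad K=\frac{6\Lambda^2}\delta\big(1+q''(d)\big),
\]
we get
\[
A[\xi]+\delta|\xi|^2\le B[\xi+te]+Kt^2\qquad\text{for all }\xi,t.
\]
Put $P=B-A$. Taking $t=0$ shows that $P\ge\delta I$. Since $\delta\ge1/K$, Lemma 4.1 applies, and it gives the first inequality in (4.5).

\emph{Step 5 (Locating the jets).} The matrix component of $\Psi_y(-\alpha_2)$ is $B$. So the jet
\[
J=\Psi_y(-\alpha_2)-(0,0,P)
\]
has matrix component $A$. By (2.2), $J=\Psi_x(\alpha_1)+\eta-(s,0,0)$, where
\[
\begin{aligned}
s&=(u+\rho)(x)+(v+\rho)(y)\ \ge\ 0,\\
\eta&=S_y-S_x+\big(0,\ (g(y)-g(x))p,\ (L_y-L_x)(p)-3\delta I\big).
\end{aligned}
\]
By (4.7) and (4.8), $|\eta|\le4\delta$. Therefore
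\[
\Psi_x^{-1}(J)=(\alpha_1-J^2_x\rho)+\big(J^2_x\rho+\Phi_x^{-1}(\eta)\big)-(s,0,0)
\]
lies in $G_x$, by (4.9), (4.6) and (N). That is, $J\in\bG_x$.

Finally, suppose that the second inequality in (4.5) fails. Then $-\alpha_2+\Phi_y^{-1}(\eta')\in G_y$ for some $\eta'$ with $|\eta'|\le\delta$. Add the jet $J_y^2\rho-\Phi_y^{-1}(\eta')$, which lies in $\Int M$ by (4.6). By monotonicity and (T), we get $-\alpha_2+J^2_y\rho\in\Int G$. This contradicts (4.9).
\end{proof}

The proposition leads to a comparison theorem for general variable coefficient subequations.

\head{Definition 4.3.} A subequation $G$ is \emph{Osgood regular} at $x_0$ if there are a chart and an affine jet-equivalence near $x_0$ with the following property. For each $\delta\in(0,1]$ there are an Osgood modulus $\omega$ and a neighborhood $V$ of $x_0$ such that
\[
\Theta(A+P)-\Theta(A)>\omega(|x-y|)\quad\Longrightarrow\quad\dist\big(J+(0,0,P),\bG_y\big)\le\delta
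\]
for all $x,y\in V$, all $J=(r,p,A)\in\bG_x$ and all $P\ge\delta I$.

\medskip
If the fibres $G_x$ vary continuously in the Hausdorff distance, then $G$ is Osgood regular with $\omega=0$. Such continuity is the \emph{fiberegularity} assumed in \cite{CP17,CP21,CPR}.

\head{THEOREM 4.4. (Comparison).} {\itshape Let $\Omega\subset\subset X$, and let $G$ be a subequation on $\Omega$ which is Osgood regular at every point. Let $M$ be a convex cone subequation on $X$ which is a monotonicity cone for $G$ over $\Omega$. If there is a strictly $M$-subharmonic function on a neighborhood of $\Ob$, then comparison holds for $G$ on $\Omega$.}

\begin{proof}
Suppose that $u\in G(\Ob)$ and $v\in\wt G(\Ob)$ satisfy $u+v\le0$ on $\bo$, but that $u+v$ is positive somewhere. Let $\rho_0$ be strictly $M$-subharmonic. By (N) we may subtract a constant and assume $\rho_0\le0$ on $\Ob$. For small $t>0$, the function $u+v+2t\rho_0$ attains a positive maximum $m$ over $\Ob$ at some $x_0\in\Omega$.

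Take the chart and the jet-equivalence given by Definition 4.3 at $x_0$. The function $\rho=t\rho_0-|x-x_0|^4$ is strictly $M$-subharmonic near a small closed ball $\overline U\subset\Omega$ centered at $x_0$. Put
\[
W(x,y)=(u+\rho)(x)+(v+\rho)(y).
\]
On $\overline U$ we have $W(x,x)\le m$, with equality only at $x_0$. Let $\delta,C,c$ be the constants of Proposition 4.2. Let $\omega$ and $V$ correspond to this $\delta$ in Definition 4.3. For $\e>0$ define the profile
\[
q_\e(d)=\frac c2\int_0^d\!\!\int_0^s\frac{dr}{\omega(r)+\e}\,ds,
\]
and let $Q_\e$ be given by (4.4). Note that $q_\e'(0)=0$. Since $\omega$ is Osgood, $q_\e(d)\uparrow\infty$ as $\e\downarrow0$, for each $d>0$.

Let $(x_\e,y_\e)$ maximize $W(x,y)-Q_\e(x-y)$ on $\overline U\times\overline U$, and put $d_\e=|x_\e-y_\e|$. Comparing with $(x_0,x_0)$ gives
\[
m+Q_\e(x_\e-y_\e)\le W(x_\e,y_\e). \tag{4.12}
\]
Since $W$ is bounded above, so is $q_\e(d_\e)$. Hence $d_\e\to0$. By (4.12) and upper semicontinuity, every limit point of $(x_\e,y_\e)$ equals $(x_0,x_0)$, and $Q_\e(x_\e-y_\e)\to0$. Thus $q_\e(d_\e)\to0$.

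So for small $\e$, Proposition 4.2 applies at $(x_\e,y_\e)$ and gives $J$ and $P$ satisfying (4.5). For small $\e$ we also have $x_\e,y_\e\in V$ and
\[
\omega(d_\e)\big(1+q_\e''(d_\e)\big)\le\omega(d_\e)+\frac c2<c .
\]
The first half of (4.5) then gives $\Theta(A+P)-\Theta(A)>\omega(d_\e)$. The second half now contradicts Definition 4.3.
\end{proof}

\section{Proof of the Main Theorem}

Angular tameness enters through one observation. Work in a chart as in Definition 2.5, with $G=G(\psi)$ for any admissible $\psi$. Then $\bG_x=\{J\in\bF:\bff(J)\ge\psi(x)\}$. Let $J=(r,p,A)\in\bG_x$ and $P\ge\delta I$, and suppose that $\dist(J+(0,0,P),\bG_y)>\delta$. The jet $J+(-\delta,0,P)$ then lies in $\bF$ but not in $\bG_y$. Hence
\[
\psi(x)\le\bff(J)\le\bff\big(J+(-\delta,0,P)\big)<\psi(y),
\]
and (2.1) gives
\[
\Theta(A+P)-\Theta(A)\le\sigma_\delta\big(|\psi(x)-\psi(y)|\big). \tag{5.1}
\]

\head{Proof of Theorem 2.6(I).} A change of coordinates locally replaces $\omega(t)$ by $\omega(Lt)$, and this preserves (2.4). By the observation above, $G(\psi)$ is Osgood regular at each point of $\Omega$, with the moduli $\sigma_\delta\circ\omega$. Now apply Lemma 2.8 and Theorem 4.4. \qed

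\head{Proof of Theorem 2.6(II).}
\emph{Step 1 (Smooth inhomogeneous terms).} For each $j$ take a finite smooth partition of unity $\{\chi_i\}$ on $\Ob$, whose supports $K_i\subset\Ob$ have diameter less than $1/j$. Put
\[
\psi_j=\sum_i\chi_i\,\min_{K_i}\psi. \tag{5.2}
\]
These functions are smooth, they form a local approximation of $\psi$, and $\psi_j\le\psi$. By Part (I), comparison holds for each $G(\psi_j)$.

Let $j\ge j_0$ be as in Lemma 3.2. Let $u_j$ be the supremum of all $u\in G(\psi_j)(\Ob)$ with $u\le\varphi$ on $\bo$. By comparison, every pair of barriers from that lemma satisfies
\[
w\le u_j\le-\wt w\qquad\text{on }\Ob,\ \text{ for all }j\ge j_0. \tag{5.3}
\]
So the $u_j$ are uniformly bounded. Moreover, the upper and lower semicontinuous regularizations $u_j^*$ and $(u_j)_*$ both equal $\varphi$ on $\bo$. The two standard lemmas of Perron's method hold for any subequation (\cite[\S12]{HL11}; compare \cite[\S4]{CIL}). They say that $u_j^*$ is $G(\psi_j)$-subharmonic on $\Omega$, and that $-(u_j)_*$ is $\wt G(\psi_j)$-subharmonic on $\Omega$. Comparison gives $u_j^*\le(u_j)_*$. Thus $u_j$ is continuous, and it solves (1.1) with $\psi_j$ in place of $\psi$.

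\emph{Step 2 (Equicontinuity).} For $z\in\Ob$ define
\[
O(z)=\limsup_{j\to\infty,\ x,y\to z}\big(u_j(x)-u_j(y)\big).
\]
This function is bounded, nonnegative and upper semicontinuous. By (5.3) and Lemma 3.2(c), it vanishes on $\bo$. Each $u_j$ is continuous, so the sequence is equicontinuous if $O\equiv0$.

Suppose that $O\not\equiv0$. We repeat the first part of the proof of Theorem 4.4, with $O$ in place of $u+v$. This gives a ball $\overline U\subset\Omega$ with center $x_0$, lying in a chart as in Definition 2.5. It also gives a function $\rho$, strictly $M$-subharmonic near $\overline U$ and nonpositive on $\overline U$, such that $O+2\rho$ attains its maximum $m>0$ over $\overline U$ only at $x_0$. Let $\delta,C,c$ be the constants of Proposition 4.2. They do not depend on $j$.

For $k=1,2,\dots$ use the profile $q_k(d)=kd$, and let $Q_k$ be given by (4.4). Choose $j(k)\ge\max\{k,j_0\}$ and points $x_k',y_k'\in U$, within $k^{-2}$ of $x_0$, such that
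\[
u_{j(k)}(x_k')-u_{j(k)}(y_k')\ge O(x_0)-\frac1k .
\]
Let $m_k$ be the maximum over $\overline U\times\overline U$ of
\[
u_{j(k)}(x)-u_{j(k)}(y)+\rho(x)+\rho(y)-Q_k(x-y),
\]
attained at $(x_k,y_k)$. Put $d_k=|x_k-y_k|$. Since $Q_k(x_k'-y_k')\le2/k$, we have $\liminf m_k\ge m$. In particular $Q_k(x_k-y_k)$ is bounded, and so $d_k\to0$. Along any subsequence on which $x_k\to z$, the definition of $O$ gives
\[
m+\limsup Q_k(x_k-y_k)\le O(z)+2\rho(z)\le m .
\]
Hence $x_k,y_k\to x_0$ and $q_k(d_k)\to0$. For large $k$ we have $m_k>0$. Since $\rho\le0$, this forces $d_k>0$.

For large $k$ we can therefore apply Proposition 4.2 with $G=G(\psi_{j(k)})$, $u=u_{j(k)}$ and $v=-u_{j(k)}$. Since $q_k''=0$, (4.5) and (5.1) give
\[
0<c\le\sigma_\delta\big(|\psi_{j(k)}(x_k)-\psi_{j(k)}(y_k)|\big).
\]
The right side tends to $0$, because $\psi_j\to\psi$ uniformly and $\psi$ is continuous. This contradiction proves equicontinuity.

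\emph{Step 3 (The limit).} By Arzel\`a--Ascoli, a subsequence of the $u_j$ converges uniformly to some $u_\infty\in C(\Ob)$ with boundary values $\varphi$. Along this subsequence, each upper test jet of $u_\infty$ is a limit of upper test jets of the $u_j$ at nearby points. The same holds for $-u_\infty$ and $-u_j$.

A limit of jets in $G(\psi_j)$ lies in $G(\psi)$, because $F$ is closed and $f$ is continuous. A limit $J$ of jets $J_j\in\wt G(\psi_j)$ lies in $\wt G(\psi)$. For otherwise $-J\in F$ and $f(-J)>\psi$, so $-J\in\Int F$ by (2.5). Then $-J_j\in F$ and $f(-J_j)>\psi_j$ for large $j$, which is false. Thus $u_\infty$ solves (1.1), and in particular $u_\infty\le u^+$.

Conversely, let $u\in G(\psi)(\Ob)$ with $u\le\varphi$ on $\bo$. Since $\psi_j\le\psi$, we have $u\in G(\psi_j)(\Ob)$, and so $u\le u_j$. Therefore $u^+=u_\infty$.

To treat $u^-$, replace $\min$ by $\max$ in (5.2), so that $\psi_j\ge\psi$. The same argument produces a solution $u_\infty$, and $u^-\le u_\infty$ by definition. Let $v\in\wt G(\psi)(\Ob)$ with $-v\ge\varphi$ on $\bo$. Then $v\in\wt G(\psi_j)(\Ob)$, and comparison for $G(\psi_j)$ gives $u_j\le-v$. Therefore $u^-=u_\infty$.

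The last assertion of the theorem follows from the definitions of $u^\pm$. \qed

\section{Applications and Historical Remarks}

By Note 2.7, the tame and tamable operators of \cite[\S6]{HL19} fall under Theorem 2.6. Here we discuss operators which cannot be tamed.

\bigskip
\centerline{\bf The Special Lagrangian Potential Equation.}

\head{THEOREM 6.1.} {\itshape Let $X$ be a riemannian $n$-manifold, and let $T$ be a continuous section of $\Sym(T^*X)$. Let $\Omega\subset\subset X$ be a domain, and assume that some $C^2$ function has positive definite Hessian near $\Ob$. For a continuous function $\psi:\Ob\to(-\frac{n\pi}2,\frac{n\pi}2)$ consider the equation
\[
\Theta(\Hess u+T)=\psi. \tag{6.1}
\]
\begin{itemize}
\item[(a)] Suppose that $\psi$ has an Osgood modulus of continuity near each point of $\Omega$ at which it takes a special value. Then comparison holds on $\Omega$.
\item[(b)] Suppose that $\bo$ is smooth and strictly convex. Then for every continuous $\psi$ as above and every $\varphi\in C(\bo)$, the Dirichlet problem has a largest and a smallest solution in $C(\Ob)$. Under the hypothesis of (a) they coincide.
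\end{itemize}}

\begin{proof}
Let $h(x)$ be the matrix whose rows are the components of a smooth local orthonormal frame. In this frame the matrix of $\Hess u$ is $h\,(D^2u-\Gamma_x(Du))\,h^t$, where $\Gamma$ is given by the Christoffel symbols. So the operator in (6.1), together with $M=\{\Hess\ge0\}$, is locally affinely jet-equivalent to $(\bJ,\Theta)$ with $\bM=\{A\ge0\}$. We may take $\sigma_\delta(s)=s$.

(a) By Theorem 4.4 it suffices to check Osgood regularity at each $x_0\in\Omega$. If $\psi(x_0)$ is special, this follows from (5.1).

Suppose that $\psi(x_0)$ is not special, and fix $\delta>0$. Following \cite{CP21} and \cite[\S3]{B1}, we claim that $\Theta(A)\ge\psi(x)$ implies $\Theta(A+\delta I)\ge\psi(y)$, for all $x,y$ near $x_0$. If not, there are matrices $A_j$ such that $\Theta(A_j)$ and $\Theta(A_j+\delta I)$ both tend to $\psi(x_0)$. All eigenvalues of $A_j$ must then tend to infinity in absolute value. Hence $\psi(x_0)=(n-2k)\frac\pi2$ for some $0\le k\le n$, which is excluded. The claim gives Osgood regularity with $\omega=0$.

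(b) A strictly convex boundary has local defining functions $\beta$ with $\Hess\beta>0$. As $t\to\infty$ we have $\Theta(\pm tA+T)\to\pm\frac{n\pi}2$, uniformly for bounded $T$ and for $A$ in a compact set of positive definite matrices. So Definition 3.1 is satisfied, and Theorem 2.6(II) applies.
\end{proof}

\centerline{\bf Sums of Functions of the Eigenvalues.}

\head{Example 6.2.} Let $0<\gamma\le1$, and let $a\in C^1(\R)$ satisfy $a'(t)\ge(1+t^2)^{-\gamma}$. Then
\[
\bff_a(A)=\sum_ia(\lambda_i(A))
\]
is angularly tame on $\bJ$, with $\sigma_\delta(s)=C_\delta\,s^{1/\gamma}$.

To see this, put $k(t)=(1+t^2)^{-1}$, and let $E$ be a compact interval of length at least $\delta$. Since $|(\log k)'|\le1$, we have $\max_Ek^\gamma\le\frac3\delta\int_Ek^\gamma$. Therefore
\[
\int_Ek\ \le\ (\max_Ek)^{1-\gamma}\int_Ek^\gamma\ \le\ C_\delta\Big(\int_Ea'\Big)^{1/\gamma},\qquad C_\delta=(3/\delta)^{(1-\gamma)/\gamma}.
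\]
Apply this to $E=[\lambda_i(A),\lambda_i(A+P)]$ and sum over $i$. Since $1/\gamma\ge1$, we obtain (2.1).

So on the domains of Theorem 6.1(b), the equation $\bff_a(\Hess u)=\psi$ has a continuous solution for every admissible $\psi$ and every $\varphi\in C(\bo)$. The boundary condition is checked as before. The solution is unique if $\psi$ is locally H\"older continuous of exponent $\gamma$. The restriction $\gamma\le1$ cannot be relaxed (Note A.2).

For $a=\operatorname{arcsinh}$ we have $\gamma=\frac12$. If $n\ge2$, this operator takes each value $c$ along a sequence $A_j$ whose eigenvalues all tend to $\pm\infty$. Then $\bff_a(A_j+tI)\to c$ for every $t$. So no reparametrization makes it tame. Moreover, any two distinct sets $\{\bff_a\ge c\}$ are at infinite Hausdorff distance, so in $\R^n$ the subequation $G(\psi)$ is fiberegular only for constant $\psi$.

\head{Example 6.3.} Inequality (2.1) is preserved when a continuous nondecreasing function of $A$ is added to $\bff$. So $\Theta+\mathbf g$ is angularly tame, with $\sigma_\delta(s)=s$, for every continuous degenerate elliptic $\mathbf g$ on $\Sym(\R^n)$. If $\mathbf g$ is invariant under a closed subgroup of $\mathrm O(n)$, then Theorem 2.6 applies on manifolds whose structure group reduces to that subgroup.

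\bigskip
\centerline{\bf Earlier Work.}
\medskip

For constant phase in $\R^n$, the Dirichlet problem for $\Theta$ was solved in \cite{HL09}. Continuous phases with $\psi>(n-2)\frac\pi2$ were treated by Dinew, Do and T\^o \cite{DDT}, and in \cite{HL19}. For phases which avoid the special values, comparison is due to Cirant and Payne \cite{CP21}, and the boundary conditions for existence were computed in \cite{HL21}.

Phases which touch the top special value without crossing it can be reached by regularity theory. For $n\ge3$ and Lipschitz $\psi\ge(n-2)\frac\pi2$, Chen, Zhou and Zhu \cite{CZZ} show that continuous viscosity solutions are classical, which implies that they are unique. That route is closed in the subcritical range $|\psi|<(n-2)\frac\pi2$. There solutions need not be $C^1$ \cite{MS}, and bounded families of solutions need not be equicontinuous in the interior \cite{FLW}. Accordingly, Step 2 of \S5 is global and starts from the boundary. We know of no earlier general existence or comparison theorem for phases which cross a special value, even for smooth $\psi$ on a ball in $\R^n$.

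For general subequations in $\R^n$, comparison under fiberegularity is developed in \cite{CP17,CP21,CPR}. Brustad \cite{B2} gave a different weakening of fiberegularity for pure second order equations. Its application to $\Theta$ again concerns phases which avoid the special values.

Several ingredients of our proofs are borrowed. The barriers, the use of a strictly $M$-subharmonic function, and the passage of the Theorem on Sums through a jet-equivalence come from \cite{HL11,HL19}. The profiles $q_\e$ are of the kind introduced by Yamada and Watanabe \cite{YW} for stochastic differential equations. Singling out the radial direction, and using a concave penalty to prove continuity, are ideas of Ishii and Lions \cite{IL}. A two-point method was recently applied to constant subcritical phases by Li and Wei \cite{LW}. The logarithm in (4.4) is the familiar device for quadratic gradient terms. The functions in Appendix A are modelled on those of Brustad \cite{B1}.

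\section{Two Questions}

Theorem 2.6 does not cover every operator which is topologically tame in the sense of \cite{HL19}, that is, strictly increasing in positive definite directions. We leave two questions open.

\head{Question A.} Does comparison hold, for all Lipschitz phases, for the operator $\tr\arctan(\partial^2u/\partial z_i\partial\bar z_j)$ on $\mathbb C^n$?

\medskip
This operator is not angularly tame. A real Hessian can have a zero eigenvalue while all the eigenvalues of its hermitian part are large.

\head{Question B.} Does Theorem 2.6(II) hold for every topologically tame operator?

\section*{Appendix A. The Osgood Condition is Necessary}

Non-uniqueness for some continuous phases is the theorem of Bhattacharya and Ogden \cite{BO}. We show that it occurs for every concave modulus not covered by Theorem 6.1(a), and that one bad point is enough.

\head{THEOREM A.1.} {\itshape Let $n\ge2$ and $1\le k\le n-1$. Let $\omega$ be a concave modulus which is not Osgood. Then there is a function $\psi:\R^n\to[\theta_k-\frac\pi4,\theta_k+\frac\pi4]$ with the following properties.
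\begin{itemize}
\item[(a)] $\psi$ has modulus of continuity $\omega$, and it is locally Lipschitz on $\R^n\setminus\{0\}$.
\item[(b)] On every sufficiently small ball centered at $0$, the equation $\Theta(D^2u)=\psi$ has two distinct continuous solutions with the same quadratic boundary values.
\end{itemize}}

\begin{proof}
Put $\omega_1=\min\{\omega/5,\pi/4\}$. This is a concave modulus, it is positive on $(0,\infty)$, and $1/\omega_1$ is integrable near $0$. Write $z=(x,y)\in\R^k\times\R^{n-k}$, and define
\[
\psi(z)=\theta_k+\omega_1(|z|)\,\frac{|x|^2-|y|^2}{|z|^2},\qquad\psi(0)=\theta_k .
\]
By concavity $\omega_1$ is locally Lipschitz on $(0,\infty)$, so $\psi$ is locally Lipschitz away from $0$. Let $0<|z'|\le|z|$ and $d=|z-z'|$. The unit vectors $z/|z|$ and $z'/|z'|$ differ by at most $2d/|z|$. On the unit sphere, $|x|^2-|y|^2$ is 2-Lipschitz and bounded by $1$ in absolute value. Using concavity again,
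\[
|\psi(z)-\psi(z')|\le\omega_1(d)+4\,\omega_1(|z|)\min\{1,d/|z|\}\le5\,\omega_1(d)\le\omega(d).
\]
The case $z'=0$ is immediate. This proves (a).

Define $b$ on $[0,\infty)$ by $b(0)=b'(0)=0$ and $b''=n/\omega_1$. Since $b''$ is nonincreasing, $b'(t)/t\ge b''(t)$. As $t\downarrow0$ we have $b(t)/t\to0$ and $b(t)/t^2\to\infty$. Put
\[
u(x,y)=b(|y|)-|x|,\qquad v(x,y)=b(|x|)-|y| .
\]

We claim that $u$ is $G(\psi)$-subharmonic on $\R^n$. Let $A$ be the Hessian of a $C^2$ function touching $u$ from above at $(x,y)$. Since $b(t)/t^2\to\infty$, we must have $y\ne0$. On $\{0\}\times\R^{n-k}$ the form $A$ is at least $b''(|y|)I$. So each of the top $n-k$ eigenvalues of $A$ has arctangent at least $\frac\pi2-\frac1n\omega_1(|y|)$. Bounding the other $k$ arctangents below by $-\frac\pi2$ gives
\[
\Theta(A)\ge\theta_k-\omega_1(|y|).
\]
If $x=0$, the right side equals $\psi(x,y)$. If $x\ne0$, then $u$ is $C^2$ near $(x,y)$, and one of the other $k$ eigenvalues of $D^2u$ is zero. In that case
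\[
\Theta(A)\ge\Theta(D^2u)\ge\theta_k+\frac\pi2-\omega_1(|y|)\ge\theta_k+\frac\pi4\ge\psi(x,y).
\]
This proves the claim. Exchanging the roles of $x$ and $y$ shows that $v$ is $G(-\psi)$-subharmonic. Since $\Theta$ is odd, $G(-\psi)=\wt G(\psi)$.

Now let $R$ be so small that $b(R)\le R/4$. Let $\Omega=\{|z|<R\}$ and $\varphi=(|y|^2-|x|^2)/(2R)$. On $\bo$,
\[
\varphi-u=\frac R2-\frac{|x|^2}R+|x|-b(|y|)\ \ge\ \frac R4,
\]
and in the same way $-\varphi-v\ge R/4$. So $u+R/4$ and $v+R/4$ are competitors in the definitions of $u^+$ and $u^-$. Hence
\[
u^+(0)\ge\frac R4\qquad\text{and}\qquad u^-(0)\le-\frac R4 .
\]
The ball is strictly convex, so by Theorem 2.6(II) both $u^+$ and $u^-$ are continuous solutions with boundary values $\varphi$.
\end{proof}

\head{Note A.2.} The same construction shows that the range of $\gamma$ in Example 6.2 is optimal. Let $a$ be odd, with $a'(t)=(1+t^2)^{-\gamma}$ and $\gamma>1$. Put $\ell=a(\infty)$, so that $\ell-a(t)\le t^{1-2\gamma}$ for $t>0$. In the proof above replace $\frac\pi2$ by $\ell$ and $\theta_k$ by $(n-2k)\ell$, and take
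\[
\omega_1(t)=\min\{t,\ell/2\},\qquad b''=(n/\omega_1)^{1/(2\gamma-1)} .
\]
Then $b''$ is integrable near $0$, and $a(b'')\ge\ell-\omega_1/n$. The verification for $u$ and $v$ is unchanged. The function $u+v+R/2$ is nonpositive on $\bo$ and positive at $0$. So for $n\ge2$, comparison fails for $\bff_a(D^2u)=\psi$ with a Lipschitz function $\psi$.

\begin{thebibliography}{99}

\bibitem{BO} A. Bhattacharya and W. J. Ogden, \emph{Nonuniqueness of solutions to the Lagrangian mean curvature equation}, arXiv:2608.22114.

\bibitem{B1} K. K. Brustad, \emph{Counterexamples to the comparison principle in the special Lagrangian potential equation}, arXiv:2206.09373.

\bibitem{B2} K. K. Brustad, \emph{On the comparison principle for second order elliptic equations without first and zeroth order terms}, NoDEA Nonlinear Differential Equations Appl. \textbf{30} (2023).

\bibitem{CZZ} R. Chen, X. Zhou and R. Zhu, \emph{Gradient estimates for the Lagrangian mean curvature equation with Lipschitz critical phase}, arXiv:2609.06692.

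\bibitem{CP17} M. Cirant and K. R. Payne, \emph{On viscosity solutions to the Dirichlet problem for elliptic branches of inhomogeneous fully nonlinear equations}, Publ. Mat. \textbf{61} (2017), 529--575.

\bibitem{CP21} M. Cirant and K. R. Payne, \emph{Comparison principles for viscosity solutions of elliptic branches of fully nonlinear equations independent of the gradient}, Math. Eng. \textbf{3} (2021). arXiv:2001.09658.

\bibitem{CPR} M. Cirant, K. R. Payne and D. F. Redaelli, \emph{Comparison principles for nonlinear potential theories and PDEs with fiberegularity and sufficient monotonicity}, arXiv:2303.16735.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DDT} S. Dinew, H.-S. Do and T. D. T\^o, \emph{A viscosity approach to the Dirichlet problem for degenerate complex Hessian type equations}, arXiv:1712.08572.

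\bibitem{FLW} Z. Fan, C. Li and Z. Wang, \emph{Failure of interior H\"older and gradient estimates for the subcritical special Lagrangian equation}, arXiv:2609.01531.

\bibitem{HL09} F. R. Harvey and H. B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. \textbf{62} (2009), 396--443.

\bibitem{HL11} F. R. Harvey and H. B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds}, J. Differential Geom. \textbf{88} (2011), 395--482.

\bibitem{HL19} F. R. Harvey and H. B. Lawson, Jr., \emph{The inhomogeneous Dirichlet problem for natural operators on manifolds}, Ann. Inst. Fourier \textbf{69} (2019). arXiv:1805.11121.

\bibitem{HL21} F. R. Harvey and H. B. Lawson, Jr., \emph{Pseudoconvexity for the special Lagrangian potential equation}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

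\bibitem{LW} C. Li and W. Wei, \emph{Sharp small-height estimates for subcritical special Lagrangian equations in dimension three}, arXiv:2610.01986.

\bibitem{MS} C. Mooney and O. Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. \textbf{173} (2024).

\bibitem{YW} T. Yamada and S. Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\end{thebibliography}

\end{document}
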